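\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sep}{^{\rm sep}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}

\title[Henselian rationality in transcendence degree two]{Henselian Rationality in Transcendence Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every immediate valued function field of transcendence degree 2 over a tame field lies in the
henselization of a rational subfield. Characteristic and rank are arbitrary, and no finite extension of the
function field is needed. This extends Kuhlmann's theorem for transcendence degree 1. In every transcendence
degree, we obtain the same conclusion for function fields of transcendence defect 1 over algebraically closed
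fields, and for function fields of rank 1 whose topological transcendence degree is not maximal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}
Kuhlmann's Henselian Rationality Theorem \cite{KII} determines the henselizations of the immediate function
fields of transcendence degree 1 over a tame field. We extend it to transcendence degree 2, and we prove two
related theorems that hold in every transcendence degree.

For a valued field $(K,v)$ we write $vK$, $Kv$, $K^h$, $K^c$, $K\sep$ and $\tilde K$ for its value group,
residue field, henselization, completion, separable closure and algebraic closure. The letter $p$ stands for
the characteristic exponent of $Kv$, and $F.L$ for a compositum. Given a valued function field $(F|K,v)$, we fix
an extension of $v$ to $\tilde F$ and form henselizations and completions inside $\tilde F^c$. Estimates are
written multiplicatively: $|a|\leq|b|$ means $va\geq vb$, and in rank 1 we take $|\cdot|$ real valued. We write
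$a\approx b$ if $|a-b|<|b|$.

An extension $(F|K,v)$ is \textbf{immediate} if $vF=vK$ and $Fv=Kv$. It is \textbf{valuation algebraic} if
$vF/vK$ is a torsion group and $Fv|Kv$ is algebraic. A finite extension $E$ of a henselian field $K$ is
\textbf{defectless} if $[E:K]=(vE:vK)[Ev:Kv]$. It is \textbf{tame} if, in addition, $Ev|Kv$ is separable and
$(vE:vK)$ is prime to $p$. A henselian field is (\textbf{separably}) \textbf{tame} if all its finite (separable)
extensions are tame. Thus the tame fields include the algebraically closed fields and the trivially valued perfect
fields. A valued function field $(F|K,v)$ is \textbf{henselian rational} if $F^h=K(T)^h$ for some transcendence
basis $T\subset F$.

By \cite[Theorems 1.2 and 1.3]{KII}, an immediate separable function field $F$ of transcendence degree $n$ over
a separably tame field is henselian rational if $n=1$. For $n\geq 2$, those theorems yield only that some finite
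immediate extension of $F$ is henselian rational. Our main result is:

\begin{theorem}\label{main}
Let $(K,v)$ be a separably tame field and $(F|K,v)$ an immediate separable function field of transcendence
degree $n$. If $n\leq 2$, then $(F|K,v)$ is henselian rational.

If $n>2$, take a separating transcendence basis $t_1,\ldots,t_n$ and an immediate separable extension $N$ of $F$
which is separably tame. Then $(F.L|K,v)$ is henselian rational for some finite extension $L$ of
$K(t_1,\ldots,t_{n-2})$ within $N$.
\end{theorem}

Tame fields are perfect, so over them the separability of $F|K$ is automatic. The proof leads to function
fields that are not immediate. The \textbf{transcendence defect} of $(F|K,v)$ is
\[
\td(F|K)\>=\>\trdeg F|K\,-\,\trdeg Fv|Kv\,-\,\dim_{\mathbb Q}\mathbb Q\otimes (vF/vK)\>,
\]
and $(F|K,v)$ is \textbf{Abhyankar} if this number is $0$. The next two theorems put no bound on the
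transcendence degree.

\begin{theorem}\label{defone}
Let $(K,v)$ be a tame field and $(F|K,v)$ a function field of transcendence defect 1. If $vK$ is divisible, or
if $(F,v)$ has rank 1, then $(F|K,v)$ is henselian rational.
\end{theorem}

\begin{theorem}\label{thin}
Let $(F|K,v)$ be a function field over an arbitrary valued field, with $(F,v)$ of rank 1. Suppose that it has a
separating transcendence basis $t_1,\ldots,t_n$ such that $t_n$ lies in the completion of the algebraic closure of
$K(t_1,\ldots,t_{n-1})$. Then $(F|K,v)$ is henselian rational.
\end{theorem}

Theorem~\ref{thin} applies to every separable function field of rank 1 for which the topological transcendence
degree of $F^c|K^c$, in the sense of Temkin \cite{T3}, is smaller than $\trdeg F|K$.

One would like the first assertion of Theorem~\ref{main} for all $n$. This would follow from smooth local
uniformization over the valuation ring of $K$ \cite[Theorem 1.6]{KK2}. We neither prove nor disprove it for
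$n\geq 3$. The base change in Section~\ref{sectmain} lowers the transcendence defect by one, and our structure
theory covers transcendence defect at most 1.

\smallskip
Since \cite{KII}, Jahnke and Kartas \cite{JK} have extended Kuhlmann's theorem to roughly tame fields, Ducros and
Loeser \cite{DL} have given a geometric proof of it, and Dutta and Ghosh \cite{DG} have studied it over perfect
fields. These results all concern transcendence degree 1, as does Temkin's analytic counterpart
\cite[Section 6]{T1}. The closest precedent of Theorem~\ref{thin} is in \cite{DG}. It treats $n=1$ for immediate
extensions of perfect fields that equal their absolute ramification field, with a generator in $F^h$. In higher
dimension, the general uniformization theorems \cite{KK2,T2} enlarge $F$. The theorem of Cossart and Piltant
\cite{CP} does not, but it concerns noetherian schemes of dimension at most 3.

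Like \cite{KK2,T2}, we regard $F$ as the function field of a curve. In transcendence defect 1, this curve can
be taken over an Abhyankar subfield $L$. It is enough to find one generator of $F^h$ over the separable closure of
$L$ in $F^h$, because algebraic constants can be absorbed into the generator. This use of Krasner's Lemma comes
from \cite{KB} and also appears in \cite{DG}. The difficulty is that $L$ is not tame, and henselian rationality
can fail over imperfect defectless fields \cite{KE}.

If $F|L$ has finite ramification index and residue degree, we exclude this failure by solving an approximation
problem in $L$ (Section~\ref{sectfin}). The problem is akin to the optimal approximation of additive polynomials
studied in \cite{KE}. Its solution uses the fact that Cartier operators lower degrees, as in Anderson's work
\cite{An}. In the remaining case, we replace $L$ by a lift of the residue field of a nearby closed point of
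minimal degree (Section~\ref{sectinf}). This adapts the idea of minimal pairs \cite{APZ} to curves of arbitrary
genus.

\subsection{Applications}
A valued function field is \textbf{inertially generated} if it lies in the absolute inertia field of $K(T)$ for
some transcendence basis $T\subset F$. Abhyankar function fields over the base fields below have this property
\cite[Theorem 3.4]{KK1}. Together with our theorems, this gives elimination of ramification in two further
settings.
\sn
$\bullet$ \textbf{Surfaces over valued fields.} Every valued function field of transcendence degree 2 over an
algebraically closed valued field is inertially generated. Indeed, it is Abhyankar, of transcendence defect 1,
or immediate.
\sn
$\bullet$ \textbf{Varieties of any dimension.} Every valued function field of transcendence defect at most 1 over
a trivially valued perfect field is inertially generated.

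\section{Valuation theoretical tools}

\subsection{Known results}
We will use the following facts.
\sn
\textbf{(R1)} If $(F|K,v)$ is an Abhyankar function field, then $vF/vK$ and $Fv|Kv$ are finitely generated
\cite[Corollary 2.3]{KT}. If all finite extensions of $K^h$ are defectless, then so are those of $F^h$. This is the
Generalized Stability Theorem \cite{KI}.
\sn
\textbf{(R2)} A tame field has perfect residue field and $p$-divisible value group. Tameness passes to
ultrapowers, to coarsenings $w$ of $v$, and to the valuations induced on the residue fields $Kw$ \cite{KT}. If
$K_1$ is relatively algebraically closed in a tame field $K$ and $Kv|K_1v$ is algebraic, then $K_1$ is tame,
$K_1v=Kv$, and $vK/vK_1$ is torsion free \cite[Lemma 3.7]{KT}.
\sn
\textbf{(R3)} Let $(F|L,v)$ be a function field of transcendence degree 1. If it is valuation algebraic, then
$F.L'|L'$ is henselian rational for some finite extension $L'|L$ \cite[Theorem 1.6]{KII}. Suppose that $F|L$ is
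separable and immediate, that $L$ has rank 1 and no proper immediate separable-algebraic extension, and that
$F\not\subset L^c$. If $F.L'|L'$ is henselian rational for a union $L'$ of tame extensions of $L$, then so is $F|L$
(\cite[Theorem 1.4]{KII}, based on \cite{KV}).
\sn
\textbf{(R4)} In rank 1, $F$ is dense in $F^h$, and $F^h$ is separable-algebraically closed in $F^c$. The field
$\tilde F^c$ is algebraically closed and $F\sep$ is dense in it. If $L(z)|L$ is immediate, then $L[z]$ is dense
in $L(z)^h$ \cite[Lemma 4.1]{KII}.

\smallskip
Nonzero elements $b_j$ are \textbf{valuation independent} over $L$ if $|\sum c_jb_j|=\max|c_jb_j|$ for all
$c_j\in L$. This property persists over immediate extensions of $L$, and when the $b_j$ are replaced by
$b_j'\approx b_j$. In a finite defectless extension $L'|L$, every valuation independent set extends to a
valuation independent basis, called a \textbf{valuation basis}. If $F|L$ is immediate, such a basis is also a
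valuation basis of $F.L'|F$ and of $F^h.L'|F^h$, and $F.L'|L'$ is immediate.

An \textbf{Abhyankar system} over $K$ is a finite tuple $s$ whose nonzero values are rationally independent
over $vK$ and whose entries of value $0$ have algebraically independent residues over $Kv$. The monomials $s^I$
are then valuation independent over $K$.

Suppose that $K$ is tame and that $vF/vK$ and $Fv|Kv$ are finitely generated. We can then choose $s$ in $F$ so that
its residues form a separating transcendence basis of $Fv|Kv$, and its nonzero values form a basis of a
complement of the torsion subgroup of $vF/vK$. We call such a system \textbf{adapted}. By (R2), the extension
$Fv|K(s)v$ is then finite and separable, and $(vF:vK(s))$ is finite and prime to $p$.

These properties of $s$ survive when each $s_i$ is replaced by some $s_i'\approx s_i$. If $K$ is perfect and $v$ is
nontrivial on $F$, we can arrange in this way that $F|K(s)$ is separable. Indeed, in characteristic $p$ take a
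separating transcendence basis $t$ and $s_i'=s_i+c^pt_i$ with $c\in F$ small. The wedge product of the $ds_i'$ is a
nonzero polynomial in $c^p$, so it vanishes for only finitely many $c$.

\begin{lemma}\label{const}
Let $(F|L,v)$ be valuation algebraic and $M=F^h\cap L\sep$. Then $Fv|Mv$ is purely inseparable. For every
nonzero $y\in F^h$ there are $j\geq 0$ and $m\in M$ with $y^{p^j}\approx m$.
\end{lemma}
\begin{proof}
The first assertion follows from Hensel's Lemma. It implies that $y^{p^jk}\approx m_0$ for some $m_0\in M$,
$j\geq0$ and $k$ prime to $p$. Write $y^{p^jk}/m_0=\eta^k$ with $\eta\in F^h$, $\eta\approx 1$. Then
$m=y^{p^j}/\eta$ satisfies $m^k=m_0$, so $m\in M$.
\end{proof}

\subsection{Change of generators}
Let $E=M(T)^h$, where $T=(T_1,\ldots,T_n)$ is algebraically independent over $M$. We call $C$ a
\textbf{Lipschitz bound} for $g\in E$ if
\[
|\partial g/\partial T_i|\leq C\quad\mbox{for all $i$,}\qquad |\sigma g-g|\>\leq\> C\max_i|\sigma T_i-T_i|
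\]
for all valuation preserving automorphisms $\sigma$ of $\tilde E$ over $M$. The next lemma holds in any rank.
For related perturbation results in rank 1, see \cite[Section 6.3]{T1}.

\begin{lemma}\label{lip}
a) Every $g\in E$ has a Lipschitz bound.
\sn
b) Take $T'\in E^n$ such that each $T_i'-T_i$ has a Lipschitz bound smaller than 1. Then $T'$ is a separating
transcendence basis of $E|M$, and $E=M(T')^h$.
\end{lemma}
\begin{proof}
a) The elements with a Lipschitz bound form a subfield $E'\supseteq M(T)$. It suffices to show that $E'$ is
henselian. Let $f$ be monic over the valuation ring of $E'$, and let $y_0$ in that ring reduce to a simple root of
$f$. Let $y\in E$ be the root of $f$ with $|y-y_0|<1$. Take a common bound $C$ for $y_0$ and the coefficients of $f$,
and put $d=\max|\sigma T_i-T_i|$. If $Cd\geq 1$, then $|\sigma y-y|\leq Cd$ trivially. Otherwise
$|\sigma y-y|<1$, and so
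\[
|\sigma y-y|=|f(\sigma y)|=|(f-\sigma f)(\sigma y)|\leq Cd\>.
\]
The finitely many derivatives of $y$ are bounded as well. Hence $y\in E'$.

b) The Jacobian matrix of $T'$ reduces to the identity, so $E|M(T')$ is separable-algebraic. If $\sigma$ fixes
$T'$, then $d\leq Cd$ for some $C<1$, so $\sigma$ fixes $T$. Thus $T$ lies in the decomposition field $M(T')^h$.
\end{proof}

\begin{lemma}\label{absorb}
Let $F|L$ be a function field of transcendence degree 1, with $(F,v)$ of rank 1. Suppose that $F^h=M(u)^h$ for some
separable-algebraic extension $M|L$ and some $u\in F^h$.
\sn
a) If $v$ is nontrivial on $L$, or if $|u|<1$, then $F^h=L(u')^h$ for some $u'\in F$.
\sn
b) Assume that $F|L$ is valuation algebraic. Given $y\in F^\times$ and $\ell$ prime to $p$, we can choose
$u'\in y\,(F^\times)^\ell$.
\end{lemma}
\begin{proof}
We may assume that $M|L$ is finite, and we may enlarge $M$ by finitely many elements of $F^h\cap L\sep$. Put
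$\|g\|=\max\{|g|,C\}$, where $C$ is the least Lipschitz bound for $g$ with respect to $M$ and $u$. This norm is
ultrametric and satisfies
\[
\|gh\|\>\leq\>\max\{|g|\,\|h\|\,,\,\|g\|\,|h|\}\>.
\]

We first show that $F$ is dense in $F^h$ for $\|\cdot\|$. Take $\beta\in F^h$ with minimal polynomial $f$ over $F$,
and $h\in F[X]$ with $h(\beta)=1/f'(\beta)$. Then $\Phi=X-fh\in F[X]$ satisfies
$\Phi(\beta+X)=\beta+\sum_{j\geq2}r_jX^j$ with $r_j\in F^h$. Let $C\geq 1$ bound all $\|r_j\|$. Choose
$\beta_0\in F$ with $C|\beta_0-\beta|<1$, and put $\beta_{k+1}=\Phi(\beta_k)\in F$. The errors $e_k=\beta_k-\beta$
satisfy $|e_{k+1}|\leq C|e_k|^2$ and $\|e_{k+1}\|\leq C|e_k|\,\|e_k\|$. Hence $\|e_k\|\to 0$.

In case a), put $y=\ell=1$ and write $M=L(\alpha)$ with $\alpha\neq 0$. In case b), $v$ is nontrivial on $L$.
Elements $\approx 1$ are $\ell$-th powers in $F^h$, so by Lemma~\ref{const} we may assume that $M$ contains a nonzero
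$m\in y\,(F^h)^\ell$. Adding to $m$ a suitable small multiple of a primitive element, we get $M=L(\alpha)$ with
$\alpha\approx m$.

Let $\kappa$ be the minimum of $|\alpha|$ and the distances from $\alpha$ to its other conjugates over $L$. After
multiplying $u$ by an element of $L^\times$, we have $|u|<\kappa$. (If $v$ is trivial on $L$, then $\kappa=1$.) So
$\alpha+u=y\beta^\ell$ for some $\beta\in F^h$. Approximating $\beta$ by $\beta'\in F$, we find
$u'=y\beta'^{\,\ell}$ with
\[
\|u'-\alpha-u\|\><\>\min\{1,\kappa\}\>.
\]
Lemma~\ref{lip} gives $F^h=M(u'-\alpha)^h=M(u')^h$. As $|u'-\alpha|<\kappa$, Krasner's Lemma gives
$\alpha\in L(u')^h$. Thus $F^h=L(u')^h$.
\end{proof}

\section{Two special cases}

\begin{proposition}\label{compl}
Let $F|L$ be a separable function field of transcendence degree 1, with $(F,v)$ of rank 1 and
$F\subset\tilde L^c$. Put $M=F^h\cap L\sep$. Then $F^h=M(t)^h$ for every separating element $t$.
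\end{proposition}
\begin{proof}
Note that $v$ is nontrivial on $L$. Put $E=L(t)^h$ and write $F^h=E(y)$. By (R4), there are elements of $L\sep$
arbitrarily close to $y$. So Krasner's Lemma yields $F^h\subseteq E.L\sep$. By Galois theory, every field between
$E$ and $E.L\sep$ is generated over $E$ by its intersection with $L\sep$. Hence $F^h=E.M=M(t)^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Put $L=K(t_1,\ldots,t_{n-1})$. Since $\tilde L^c$ is algebraically closed and contains $t_n$, it contains $F$.
Now apply Proposition~\ref{compl} and Lemma~\ref{absorb}.
\end{proof}

\begin{proposition}\label{abh}
Let $K$ be tame with divisible value group. Let $(F|K,v)$ be an Abhyankar function field with $(F,v)$ of rank 1
and $vF\neq vK$. Then $(F|K,v)$ is henselian rational.
\end{proposition}
\begin{proof}
Take an adapted system $s=(s_1,\ldots,s_n)$ with $|s_n|<1$. Then $vK(s)=vF$. Put $L=K(s_1,\ldots,s_{n-1})$ and
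$M=F^h\cap L\sep$. Since $Fv|Lv$ is finite and separable, Hensel's Lemma gives $Mv=Fv$. So $F^h|M(s_n)^h$ is
immediate. It is also defectless, because $F^h|K(s)^h$ is defectless by (R1). Thus $F^h=M(s_n)^h$, and
Lemma~\ref{absorb} applies.
\end{proof}

\section{Immediate function fields over Abhyankar fields}\label{sectfin}

In this section we extend Kuhlmann's theorem to a class of base fields that are in general not tame. The
following lemma takes over the role of perfectness.

\begin{lemma}\label{fix}
Let $K$ be algebraically closed and $s$ an Abhyankar system over $K$ such that $L_0=K(s)^h$ has rank 1. Let
$L'|L_0$ be finite, and let $q>1$ be a power of $p$. Then there is an additive map $\Pi:L'\to L'$ with the following
properties.
\sn
a) We have $|\Pi(\delta)|\leq|\delta|$ and $|\Pi(\delta^q)|=|\delta|^q$ for all $\delta\in L'$.
\sn
b) Let $f$ be a polynomial map of degree $<q$ from the $L_0$-vector space $L'$ to itself, and let
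$\varepsilon>0$. Then there is $\delta\in L'$ with
\[
|\Pi(\delta^q+f(\delta))|\>\leq\>\max\{\varepsilon\,,\,\varepsilon|\delta|^q,\,|p\delta^q|\}\>.
\]
\end{lemma}
\begin{proof}
Let $s^q$ be the tuple of the $s_i^q$, and put $L_1=K(s^q)^h$. By (R1), $L'$ is defectless over $L_0$ and over
$L_1$. The monomials $s^I$ with all exponents in $[0,q)$ form a valuation basis of $L_0|L_1$. Let
$\pi:L_0\to L_1$ take the coefficient of $1$. On $K[s]$, this map deletes the monomials outside $K[s^q]$.

Choose a valuation basis $e_1,\ldots,e_m$ of $L'|L_0$. Define $\varphi:K[s]\to K[s^q]$ by
$\varphi(\sum x_Is^I)=\sum x_I^qs^{qI}$. This map is onto, and $|\varphi(g)|=|g|^q$. Every nonzero polynomial
divides a nonzero element of $K[s^q]$. So the elements
\begin{equation}\label{delta}
\delta=h^{-1}\sum_i g_ie_i\>,\qquad g_i\in K[s],\quad 0\neq h\in K[s^q],
\end{equation}
are dense in $L'$. By the multinomial theorem, they satisfy
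\begin{equation}\label{frob}
\Bigl|\,\delta^q-h^{-q}\sum_i\varphi(g_i)e_i^q\,\Bigr|\>\leq\>|p\delta^q|\>.
\end{equation}
With $h=1$, this shows that the $e_i^q$ are valuation independent over $K[s^q]$, hence over $L_1$. Extend them to
a valuation basis of $L'|L_1$. Let $\Pi_i:L'\to L_1$ take the coefficient of $e_i^q$, and put
$\Pi=\sum e_i^q\,\Pi_i$. Then a) follows from (\ref{frob}) and density.

The map $\mu\mapsto\pi\circ\mu$ from $\operatorname{Hom}_{L_0}(L',L_0)$ to $\operatorname{Hom}_{L_1}(L',L_1)$ is
injective, since a nonzero $\mu$ is onto. By dimension it is bijective. So $\Pi_i=\pi\circ\mu_i$ with $\mu_i$
linear over $L_0$. The expression $Q_i=\mu_i(f(\sum X_je_j))$ is a polynomial of degree $<q$ over $L_0$. Approximate
its coefficients to obtain $Q_i'\in K(s)[X]$ of degree $<q$ such that
\begin{equation}\label{err}
|e_i^q\,(Q_i-Q_i')(\delta_1,\ldots,\delta_m)|\>\leq\>\varepsilon\max\{1,|\delta|^q\}
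\end{equation}
for all $\delta=\sum\delta_je_j$ with $\delta_j\in L_0$. Let $h\in K[s^q]$ be a common denominator of the
coefficients of the $Q_i'$. We look for $g_1,\ldots,g_m\in K[s]$ of total degree at most $d$ with
\begin{equation}\label{system}
\varphi(g_i)+\pi\bigl(h^q\,Q_i'(g_1/h,\ldots,g_m/h)\bigr)\>=\>0\qquad(1\leq i\leq m).
\end{equation}
The argument of $\pi$ is a polynomial in $s$ of degree at most $(q-1)d+C$, with $C$ independent of $d$. For
$d\geq C$, both terms in (\ref{system}) therefore involve only monomials $s^{qI}$ with $\deg s^I\leq d$.

Comparing coefficients gives one equation for each coefficient $x_{i,I}$ of the $g_i$. It has the form
$x_{i,I}^q=R_{i,I}(x)$ with $\deg R_{i,I}<q$. The corresponding projective hypersurfaces meet, since their number
equals the dimension. They have no common point at infinity. So (\ref{system}) has a solution over $K$. By
(\ref{frob}) and (\ref{err}), the element (\ref{delta}) then satisfies b).
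\end{proof}

\begin{proposition}\label{fin}
Let $K$ be tame, $s$ an Abhyankar system over $K$, and $L$ a finite extension of $K(s)^h$ of rank 1. Then every
immediate separable function field $F|L$ of transcendence degree 1 is henselian rational.
\end{proposition}
\begin{proof}
By Theorem~\ref{thin}, we may assume that $F\not\subset\tilde L^c$. All finite extensions of $L$ are defectless by
(R1), and $L.\tilde K$ is a union of tame extensions of $L$. So by (R3) we may assume that $K$ is algebraically
closed. Again by (R3), there are a finite extension $L'|L$ and $z\in F.L'$ with $(F.L')^h=L'(z)^h$.

\sn\textit{Step 1: the components of $z$.} Put $\rho=\inf\{|z-a|\mid a\in L'\}$. We have $\rho>0$ because
$F\not\subset\tilde L^c$. The infimum is not attained, because $F.L'|L'$ is immediate. Using a valuation basis of
$L'(b)|L'$ that contains $1$, we see that $|z-b|>\rho$ for all $b\in\tilde L$. Write $H_k$ for the $k$-th Hasse
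derivative of a polynomial $H$. Factoring $H$ into linear factors gives
\begin{equation}\label{taylor}
|H_k(z)|\,\rho^k\><\>|H(z)|\qquad(0\neq H\in L'[X],\ k\geq 1).
\end{equation}

Choose a valuation basis $b_1,\ldots,b_m$ of $L'|L$ and write $z=\sum z_jb_j$ with $z_j\in F$. Fix $j$. Let
$\lambda:L'\to Lb_j$ be the projection along this basis. By (R4) there is $G\in L'[X]$ with
$|z_jb_j-G(z)|<\rho$. For $a\in L'$, the element $z_jb_j-\lambda(a)$ is a component of $z-a$. Therefore
\begin{equation}\label{proj}
|G(z)-\lambda(a)|\>\leq\>|z-a|\qquad(a\in L').
\end{equation}
Put $\beta_k=|G_k(z)|$. Applying (\ref{taylor}) to $G-\lambda(a)$ and letting $|z-a|$ tend to $\rho$, we get
$\beta_k\rho^k\leq\rho$ for all $k\geq 1$.

\sn\textit{Step 2: we have $\beta_k\rho^k<\rho$ for all $k\geq 2$.} Suppose not, and let $q\geq 2$ be maximal with
$\beta_q\rho^q=\rho$. As in \cite[Lemma 7]{Ka}, $q$ is a power of $p$. Indeed, otherwise let $k<q$ be the largest
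power of $p$ dividing $q$. Then $\binom qk$ is a unit and $(G_k)_{q-k}=\binom qkG_q$. So (\ref{taylor}) gives
$\beta_k\rho^k>\beta_q\rho^q=\rho$, which is impossible.

Choose $a_0\in L'$ with $R=|z-a_0|$ so close to $\rho$ that the following hold:
\begin{itemize}
\item no nonzero $G_k$ has a root in the ball $B=\{a\in\tilde F\mid |z-a|\leq R\}$;
\item $\beta_kR^k<\rho$ for all $k>q$;
\item $|p|R^q<\rho^q$.
\end{itemize}
Then $G_k(a)\approx G_k(z)$ for $a\in B$ and $G_k\neq 0$. Put $\gamma=G_q(a_0)$, so that $|\gamma|=\rho^{1-q}$. For
$a,a'\in B$ with $|a'-a|>\rho$, the $q$-th term dominates the Taylor expansion at $a$, and so
\[
G(a')-G(a)\>\approx\>\gamma\,(a'-a)^q\>.
\]
Define $\Theta(a)=\gamma^{-1}(G(a)-\lambda(a))$ on $L'$. Using (\ref{proj}) and $|\lambda(a'-a)|\leq|a'-a|$, we
obtain for $a,a'\in B\cap L'$:
\begin{align}
|\Theta(a)|\>&\leq\>|z-a|^q\>,\label{th1}\\
\Theta(a')-\Theta(a)\>&\approx\>(a'-a)^q\quad\mbox{ if }|a'-a|>\rho\>.\label{th2}
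\end{align}

Since $\lambda$ is linear over $K(s)^h$ and $q\geq 2$, Lemma~\ref{fix} applies to
\[
f(\delta)\>=\>\gamma^{-1}\Bigl(\sum_{k<q}G_k(a_0)\delta^k-\lambda(a_0+\delta)\Bigr)\>.
\]
Take $\varepsilon<1$ with $\varepsilon\max\{1,R^q\}<\rho^q$, and let $\delta$ be given by part b) of the lemma.
Suppose that $|\delta|>R$. We have $|f(0)|\leq R^q$ by (\ref{th1}), and
$|\gamma^{-1}G_k(a_0)|\leq\rho^{q-k}$ for $1\leq k<q$. Hence $|f(\delta)|<|\delta|^q$. Then
$|\Pi(\delta^q+f(\delta))|=|\delta|^q$, contrary to the choice of $\delta$.

So $a=a_0+\delta$ lies in $B$. The terms with $k>q$ give $|\Theta(a)-\delta^q-f(\delta)|<\rho^q$, and therefore
$|\Pi(\Theta(a))|<\rho^q$. Now choose $a'\in L'$ with $|z-a'|<|z-a|$. Then $|a'-a|=|z-a|>\rho$. By (\ref{th2}),
part a) of the lemma, and (\ref{th1}),
\[
|z-a|^q\>=\>|\Pi(\Theta(a')-\Theta(a))|\>\leq\>\max\{|z-a'|^q,\rho^q\}\><\>|z-a|^q\>.
\]
This contradiction completes Step 2.

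\sn\textit{Step 3: one of the components is a generator.} Expand $G$ at a point of $L'$ whose distance from $z$ is
close enough to $\rho$. By Steps 1 and 2, we get for each $j$
\[
z_jb_j\>=\>c_j+c_j'z+\eta_j\quad\mbox{ with }c_j,c_j'\in L',\quad |c_j'|\leq1,\quad|\eta_j|<\rho\>.
\]
If all $|c_j'|$ were smaller than 1, summing over $j$ would give an element of $L'$ at distance less than $\rho$
from $z$. So $|c_j'|=1$ for some $j$, and $L'(z_j)=L'(z+\eta)$ with $\eta=\eta_j/c_j'$.

Every valuation preserving automorphism $\sigma$ over $L'$ satisfies $|\sigma z-z|\leq\rho$. By (\ref{taylor}),
each $g\in L'[z]$ thus has the Lipschitz bound $|g|/\rho$. This extends to $g\in L'(z)^h$ by continuity, as the
continuous extension of $d/dz$ agrees there with the algebraic one. Since $|\eta|/\rho<1$, Lemma~\ref{lip} gives
$L'(z_j)^h=L'(z)^h=F^h.L'$. Hence
\[
[F^h.L':L(z_j)^h]\>\leq\>[L':L]\>=\>[F^h.L':F^h]\>,
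\]
and so $F^h=L(z_j)^h$.
\end{proof}

\section{Infinite value group or residue field extensions}\label{sectinf}

When $F$ is far from immediate over an Abhyankar subfield, we change the subfield.

\begin{proposition}\label{inf}
Let $K$ be tame, and let $(F|K,v)$ be a function field with $(F,v)$ of rank 1. Let $s$ be an Abhyankar system in
$F$ such that $F$ is separable and valuation algebraic of transcendence degree 1 over $L=K(s)$. Assume that
\[
F\not\subset\tilde L^c\quad\mbox{ and }\quad(vF:vL)[Fv:Lv]=\infty\>.
\]
Then $F^h=M(P)^h$, where $P\in F$ and $M$ is a finite separable extension of $K(t)$ for an Abhyankar system $t$ in
$F$ of the same length as $s$.
\end{proposition}
\begin{proof}
Let $C$ be the normal projective curve over $L$ with function field $F$, and put $\Omega=\tilde L^c$. The valuation
on $F.\tilde L$ defines a point $x$ of the Berkovich curve $C_\Omega^{\rm an}$. Its completed residue field is a
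proper immediate extension of $\Omega$, so $x$ is of type 4. As $F|L$ is separable, $x$ lies in the smooth locus.
Such a point has a neighborhood isomorphic to an open disc \cite[Section 4]{BPR}.

Let $D_r$ be the closed subdisc of radius $r$ containing $x$. Here $r\in|\Omega^\times|$ is slightly larger than the
radius $\rho$ of $x$. These discs have no common point in $C(\Omega)$. Write $|\cdot|_D$ for the supremum norm on a
closed disc $D$; it is multiplicative. A unit $g$ of $\mathcal O(D)$ satisfies
\begin{equation}\label{unit}
|g-g(a)|_D\><\>|g(a)|\qquad\mbox{for all }a\in D(\Omega).
\end{equation}

\sn\textit{Step 1: a point of minimal degree.} Let $d(r)$ be the least degree $[L(a):L]$ of a point
$a\in C(\tilde L)$ in $D_r$. For every $m$, there are $g_1,\ldots,g_m\in F$ that are valuation independent over $L$.
For $r$ close to $\rho$, they are units on $D_r$. By (\ref{unit}), $g_i(a)\approx g_i$ for all points $a$ of
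$D_r$, so the $g_i(a)$ are valuation independent too. Thus $d(r)\to\infty$ as $r\to\rho$.

The function $d(r)$ is monotone with integer values. So there are $r_1<r$ with $d(r_1)=d(r)=d$, where $d$ is as large
as we wish. Put $D=D_r$. Choose $a\in D_{r_1}$ of degree $d$, and put $B=L(a)$. No closed point of $C$ of degree
less than $d$ has a geometric point in $D$. Let $A$ be the ring of functions in $F$ without poles on $D$.

Fix a closed point $Z$ of $C$. For large $d$ we have $\deg Z<d$, and Riemann's inequality provides $k$ and $k'$ with
\[
k\deg Z<d<2\dim_LH^0(kZ)\>,\qquad k'\deg Z<2d\>,\qquad \dim_LH^0(k'Z)>d\>.
\]
The zeros and poles of a nonzero element of $H^0(kZ)$ have degree less than $d$, so it lies in $A^\times$. For
$b\in B^\times$, the linear equation $g_1(a)=b\,g_2(a)$ has a nontrivial solution in $H^0(kZ)^2$, and both $g_i$
must be nonzero. Hence
\begin{equation}\label{lift}
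\mbox{every $b\in B^\times$ is the value at $a$ of an element of $A^\times$.}
\end{equation}
Further, there is a nonzero $P\in H^0(k'Z)$ with $P(a)=0$. After removing the closed point under $a$ once from its
zero divisor, we are left with degree less than $d$. So $P$ is a uniformizer at that closed point and has no other
zeros meeting $D$. Thus $P$ generates the kernel of the evaluation $A\to B$. The ring $A$ contains all
$H^0(jZ)$, so its quotient field is $F$.

Let $\hat A$ be the closure of $A$ in $\mathcal O(D)$. Then $P$ also generates the kernel of $\hat A\to B^c$.
Indeed, suppose that $g_j\to g$ with $g_j\in A$ and $g(a)=0$. By (\ref{lift}) and (\ref{unit}), we can correct the
$g_j$ by a null sequence so that $g_j(a)=0$. The quotients $g_j/P$ then converge, since the norm is multiplicative.

\sn\textit{Step 2: a coefficient field.} We construct a section $\iota:B^c\to\hat A$ of the evaluation that is a
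homomorphism of $K$-algebras. By (\ref{unit}), any such section, defined on any subfield, satisfies
$|\iota(b)-b|_D<|b|$ for $b\neq 0$, and so is isometric.

The field $B$ is an Abhyankar function field over $K$. Take an adapted system $s'$ in $B$, and lift it to a tuple
$t$ in $A^\times$ by (\ref{lift}). For every nonzero polynomial $H$ over $K$, (\ref{unit}) and the valuation
independence of the monomials in $s'$ give $|H(t)-H(s')|_D<|H(s')|$. So $H(t)\in A^\times$. This defines $\iota$ on
$K(s')$, and by continuity on $K(s')^h$.

By (R1), $B^h|K(s')^h$ is tame. It is therefore a simple unramified extension followed by a tower of radical
extensions of degrees prime to $p$. Each step has a generator $\theta$ whose minimal polynomial
$f=\sum f_jX^j$ satisfies $|\theta f'(\theta)|=\max|f_j\theta^j|$. Suppose that $\iota$ is defined on the field
below $\theta$. Choose $\theta_0,c\in A^\times$ with $\theta_0(a)\approx\theta$ and
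$c(a)\approx 1/\theta f'(\theta)$. The polynomial $g(Y)=c\sum\iota(f_j)\theta_0^jY^j$ has coefficients of norm at
most 1, and
\[
|g(1)|_D<1\>,\qquad |g'(1)-1|_D<1\>.
\]
Newton's method gives a root $y\in\hat A$ of $g$ with $|y-1|_D<1$. The value of $\theta_0y$ at $a$ is a root of $f$
that is $\approx\theta$, hence equal to $\theta$. We put $\iota(\theta)=\theta_0y$. In this way $\iota$ extends to
$B^h$, and then by continuity to $B^c$.

\sn\textit{Step 3: expansion in powers of $P$.} Every $g\in\hat A$ can be written as $\iota(g(a))+Pg_1$ with
$g_1\in\hat A$ and $|Pg_1|_D\leq|g|_D$. Iterating, we obtain
\[
g\>=\>\sum_{j<m}\iota(b_j)P^j+P^mg_m\quad\mbox{ with }b_j\in B^c,\quad |P^mg_m|_D\leq|g|_D\>.
\]
Now apply the evaluation $\hat A\to F^c$ at $x$, and let $M$ be the image of $\iota(B)$. Since $P(a)=0$ and both
$a$ and $x$ lie in $D_{r_1}$, we have $|P|\leq(r_1/r)|P|_D$. So at $x$ the remainder has absolute value at most
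$(r_1/r)^m|g|_D$. It follows that $M(P)$ is dense in $F^c$.

The tuple $t$ is an Abhyankar system in $F$, because $t_i\approx s_i'$. As $B|K(s')$ is finite and separable, so is
$M|K(t)$. Thus $M\subset F^h$ by (R4). The local ring of $C$ at the closed point under $a$ contains $K(t)$. It has
uniformizer $P$, and its residue field $B$ is separable-algebraic over $K(t)$. By Nakayama's Lemma, $dt$ and $dP$
generate its module of differentials over $K$. So $F|K(t,P)$ is separable-algebraic. Hence $F^h$ is a
separable-algebraic extension of $M(P)^h$ inside its completion, and (R4) gives $F^h=M(P)^h$.
\end{proof}

\section{Proof of Theorem~\ref{defone}}

\subsection{Function fields of rank 1}
The passage to higher rank will require some control over one of the generators.

\begin{proposition}\label{rankone}
Let $K$ be tame and $\td(F|K)=1$, with $(F,v)$ of rank 1. Take $y\in F^\times$ and $\ell$ prime to $p$. Then
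$F^h=K(T)^h$ for a transcendence basis $T\subset F$ with one entry in $y\,(F^\times)^\ell$.
\end{proposition}
\begin{proof}
Take an Abhyankar system $s$ in $F$ of maximal length such that $F$ is separable over $L=K(s)$. If $vF/vK$ and
$Fv|Kv$ are finitely generated, choose it adapted. Then $F|L$ is valuation algebraic of transcendence degree 1. By
Lemma~\ref{absorb}\,b), it suffices to show that $F^h=M(u)^h$ with $M$ separable-algebraic over $L$, or over the
field generated by another Abhyankar system of the same length.

If $F\subset\tilde L^c$, this is Proposition~\ref{compl}. If $F\not\subset\tilde L^c$ and $(vF:vL)[Fv:Lv]$ is
infinite, it is Proposition~\ref{inf}. In the remaining case, $s$ is adapted. Put $M=F^h\cap L\sep$. Since $Fv|Lv$
is separable and $(vF:vL)$ is prime to $p$, Lemma~\ref{const} shows that $F^h|M$ is immediate. By (R1),
$[M:L^h]=(vF:vL)[Fv:Lv]$ is finite. So Proposition~\ref{fin} applies to $F.M|M$.
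\end{proof}

\subsection{Function fields of arbitrary rank}
The following result completes the proof of Theorem~\ref{defone}. Its second case will be used for
Theorem~\ref{main}.

\begin{proposition}\label{anyrank}
Let $K$ be tame. A valued function field $(F|K,v)$ is henselian rational in each of the following cases:
\sn
a) $vK$ is divisible, $\td(F|K)\leq1$, and $\trdeg Fv|Kv<\trdeg F|K$;
\sn
b) $\trdeg F|K=2$, $Fv=Kv$, and $vF/vK$ is nonzero and torsion free.
\end{proposition}
\begin{proof}
Take a transcendence basis containing an Abhyankar system of maximal length. By \cite[Corollary 3.8]{KT}, there are
a tame subfield $K_0\subseteq K$ of finite rank and a function field $F_0|K_0$ with this transcendence basis such
that $F=F_0.K$, $K_0v=Kv$, and $vK/vK_0$ is torsion free. Both a) and b) pass to $F_0|K_0$, and
$F_0\subset K_0(T)^h$ implies $F\subset K(T)^h$. So we may assume that $K$, and hence $F$, has finite rank.

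If b) holds and $\td(F|K)=0$, take an adapted system $s$. Then $F^h|K(s)^h$ is immediate, hence trivial by (R1). We
exclude this case from now on.

Choose a coarsening $w$ of $v$, possibly trivial, as follows. If $\td(F|K)=1$, let $w$ be the finest coarsening
for which $F|K$ is Abhyankar. If $\td(F|K)=0$, let $w$ be the finest one with $wF=wK$. In both cases $w\neq v$, and
$(F|K,w)$ is Abhyankar. Let $w'=w\circ\bar w$ be the next finer coarsening, so that $\bar w$ has rank 1 on $Fw$. By
(R1) and (R2), $(Fw|Kw,\bar w)$ is a function field over a tame field. The transcendence defect is additive under
composition of valuations. So this function field satisfies the hypotheses of Proposition~\ref{rankone} in the
first case, and those of Proposition~\ref{abh} in the second.

The group $wF/wK$ is finitely generated. In case a), it is torsion free. In case b), it is a quotient of a
subgroup of $\mathbb Q$, hence cyclic. In either case its torsion subgroup is cyclic, generated by some $wg$ of order
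$\ell$. As $wK$ is $p$-divisible, $\ell$ is prime to $p$. Choose $c\in K$ with $w(g^\ell/c)=0$, and let $y$ be the
$w$-residue of $g^\ell/c$. By the two propositions just cited, $(Fw)^h=Kw(\bar T)^h$ for a transcendence basis
$\bar T\subset Fw$ with $\bar T_1\in y\,(Fw^\times)^\ell$. (This last condition is empty when $\ell=1$.) Multiplying
$g$ by a $w$-unit, we achieve $\bar T_1=y$.

Let $T$ consist of $g$, lifts of the other entries of $\bar T$, and elements whose values form a basis of a
complement of the torsion subgroup of $wF/wK$. Then $T$ is a transcendence basis of $F|K$, and
\[
wK(T)=wF\>,\qquad Kw(\bar T)\subseteq K(T)w\>.
\]
In particular, $Fw|K(T)w$ is separable. By (R1), the $w$-henselization of $F$ is an unramified extension of that of
$K(T)$. The $w'$-henselization $E$ of $K(T)$ is $w$-henselian. Its residue field $Ew$ is $\bar w$-henselian, and so
contains $Fw$. By Hensel's Lemma, $F\subseteq E$. Finally, $E$ lies in the $v$-henselization of $K(T)$.
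\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sectmain}

The case $n=1$ is \cite[Theorem 1.3]{KII}. In the first two subsections we assume $n=2$.

\subsection{Tame base fields}
We make a base change that turns one immediate element into a new value. Choose $t\in F$ transcendental over $K$.
Since $F|K$ is immediate, the set of values $v(t-a)$, $a\in K$, has no largest element. So there is an ultrafilter
$\mathcal U$ on the set $K$ that contains all the sets
\[
\{a\in K\mid v(t-a)>v(t-b)\}\>,\qquad b\in K\>.
\]
Denote ultrapowers with respect to $\mathcal U$ by an asterisk, and let $c\in K^*$ be the class of the identity map.

For each nonzero $H\in K[X]$, the value $vH(a)$ is constant on one of these sets \cite[Lemma 4.6]{KII}. Hence
$vK(c)=vK$. On the other hand, $v(t-a)$ is not constant on any set in $\mathcal U$. So no nonzero multiple of
$v(t-c)$ lies in $vK$.

Lift a transcendence basis of $K^*v|K(c)v$ to a set $Y\subset K^*$, and let $K_1$ be the relative algebraic closure
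of $K(c,Y)$ in $K^*$. Then $vK_1/vK$ is a torsion group. By (R2), $K_1$ is tame, $K_1v=K^*v$, and $vK^*/vK_1$ is
torsion free.

Put $F_1=F.K_1\subset F^*$. As $F$ and $K^*$ are linearly disjoint over $K$, the function field $F_1|K_1$ has
transcendence degree 2. Since $F^*|K^*$ is immediate, $F_1v=K_1v$ and $vF_1/vK_1$ is torsion free. This group
contains the nonzero class of $v(t-c)$. So Proposition~\ref{anyrank}\,b) yields a pair $T$ in $F_1$ with
$F_1\subset K_1(T)^h$. We take this henselization inside the henselian field $(F^h)^*$.

Represent $T$ by a family $(T_a)_{a\in K}$ of pairs in $F$. The ultraproduct of the fields $K(T_a)^h$ is a henselian
subfield of $(F^h)^*$ containing $K_1(T)$. It therefore contains $K_1(T)^h$, and hence $F$. So for almost all $a$,
the field $K(T_a)^h$ contains a given finite set of generators of $F|K$. For such $a$, the pair $T_a$ is a
transcendence basis and $F^h=K(T_a)^h$.

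\subsection{Separably tame base fields}
We may assume that $K$ has positive characteristic. The valuation is nontrivial on $K$, since $F|K$ is immediate.
The perfect hull $K'$ of $K$ is tame, and $K$ is dense in it \cite[Corollary 3.12 and Lemma 3.13]{KT}. So $F$ is
dense in $F'=F.K'=F\otimes_KK'$, and $F'|K'$ is immediate. By what we have proved, $F'^{\,h}=K'(T)^h$ for a pair $T$
in $F'$.

Write $T_i=\sum_jf_{ij}k_j$ with $f_{ij}\in F$ and $k_j\in K'$. By Lemma~\ref{lip}\,a), the $f_{ij}$ have a common
Lipschitz bound $C$. Choose $k_j'\in K$ with $C|k_j-k_j'|<1$, and put $T_i'=\sum_jf_{ij}k_j'\in F$. By
Lemma~\ref{lip}\,b), $F'^{\,h}=K'(T')^h$, and $dT'$ is a basis of
$\Omega_{F'|K'}=\Omega_{F|K}\otimes_FF'$. The first fact shows that $F^h|K(T')^h$ is purely inseparable, and the
second that it is separable. Hence $F^h=K(T')^h$.

\subsection{The case of transcendence degree $>2$}
We follow the induction step of \cite[Section 5.5]{KII}, now removing two variables at once. Let $N'$ be the
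relative algebraic closure of $K(t_1,\ldots,t_{n-2})$ in $N$. It is separably tame by \cite[Lemma 3.15]{KT}. The
function field $F.N'|N'$ is immediate and separable of transcendence degree 2, so it is henselian rational.

By \cite[Proposition 5.8]{KII}, there is a finite extension $L_0$ of $K(t_1,\ldots,t_{n-2})$ in $N'$ such that
$F.L|L$ is henselian rational for every algebraic extension $L$ of $L_0$. By \cite[Theorem 1.3]{KII}, we can choose
$L\subset N'$ finite over $L_0$ with $L|K$ henselian rational. The two transcendence bases together show that
$(F.L|K,v)$ is henselian rational. \qed

\end{document}
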